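\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}

\title[Non-Concentration of Primes without Closed Horocycles]{Non-Concentration of Primes in $\Gamma \backslash PSL_2(\mathbb{R})$ without Closed Horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Streck's theorem that non-periodic horocycle orbits in any finite-volume quotient of $PSL_2(\mathbb{R})$ equidistribute along the sieve majorant $\nu$ of the primes. We expand $\nu$ in Ramanujan sums and treat the small moduli by the estimate of Venkatesh and Zheng. An elementary moment bound shows that the large moduli cannot correlate with a sequence that has few patterns, and a horocycle orbit is such a sequence. The proof needs no approximation by closed horocycles and no Diophantine analysis. It also makes the level of the sieve independent of the lattice, so that every limit measure along the primes is at most $120$ times the Haar measure.
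\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{General Introduction}
Fix a lattice $\Gamma$ in $G=PSL_2(\mathbb{R})$, and let $\mu_X$ be the invariant probability measure on $X=\Gamma\backslash G$. The matrices
\[
h(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}
\]
define the horocycle flow $\xi\mapsto \xi h(t)$ and the geodesic flow $g_t(\xi)=\xi a(e^t)$. The standard left-invariant metric $d_G$ on $G\cong T_1\mathbb{H}$ induces a metric $d_X$ on $X$. We fix $p_0\in X$ and put
\[
\dist(x)=d_X(x,p_0),\qquad r=r(\xi,T)=T\exp\bigl(-\dist(g_{\log T}(\xi))\bigr).
\]

A conjecture of Margulis predicts that the points $\xi h(p)$, with $p$ prime, equidistribute whenever the horocycle through $\xi$ is not periodic. Upper bounds in this direction come from replacing the primes by a sieve majorant. We use the one of Goldston--Y{\i}ld{\i}r{\i}m \cite{GY} and Green--Tao \cite{GT}:
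\[
\nu(n)=\frac{\Lambda_R(n)^2}{\log R},\qquad
\Lambda_R(n)=\sum_{d\mid n,\ d<R}\mu(d)\log\frac Rd .
\]
Throughout, $\beta=\beta(\Gamma)\in(0,\frac16)$ is any exponent for which Theorem \ref{progressions} below holds. We prove the following.

\begin{theorem}\label{main}
Let $2\le R\le T^{1/120}$. For every $\xi\in X$ and every $1$-Lipschitz function $f\colon X\to[-1,1]$,
\[
\left|\frac1T\sum_{n\le T}f(\xi h(n))\nu(n)-\int f\,d\mu_X\right|
\ll (1+r)^{-\beta/20}+\frac1{\log R},
\]
with an implied constant depending only on $\Gamma$. If $\xi$ is not periodic, then $r\to\infty$ as $T\to\infty$, so $\xi h(n)$ equidistributes along $\nu$ as $R\to\infty$.
\end{theorem}

This contains the main theorem of Streck \cite[Theorem 1.1]{Streck}. There $R=T^\theta$ with $0<\theta\le\beta/40$, the function $f$ is normalized in a norm that dominates its supremum and its Lipschitz constant, and the bound is $r^{-\theta}+\log\log R/\log R$, with $R\ge3$ understood. To deduce it, note that $\theta<\frac1{120}$ and $(1+r)^{-\beta/20}\le r^{-\theta}$.

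The range of $R$ no longer depends on $\Gamma$, so the factor $40/\beta$ in \cite[Corollary 1.2]{Streck} becomes an absolute constant.

\begin{corollary}\label{primes}
For $\xi\in X$, $T\ge2$ and every $1$-Lipschitz $f\colon X\to[0,1]$,
\[
\frac1{\pi(T)}\sum_{p\le T}f(\xi h(p))\le120\int f\,d\mu_X
+O\left((1+r)^{-\beta/20}+\frac1{\log T}\right).
\]
Hence, for non-periodic $\xi$, all limit measures along the primes are bounded by $120\mu_X$.
\end{corollary}

The main step concerns $\nu$ alone. In Section \ref{sec:nu} we write $\nu=\sum_k w(k)c_k$, where $c_k$ is the Ramanujan sum and $k$ runs over the squarefree integers below $R^2$. Put
\[
\nu_K=\sum_{K/2<k\le K}w(k)c_k .
\]
Call the elements of $[-1,1]^K$ \emph{words} of length $K$. We say that a set $W$ of such words \emph{covers} a sequence $A\colon\mathbb{N}\to[-1,1]$ if for each $n$ there is a $b\in W$ with
\[
|A(n+j)-b_j|\le 1/K\qquad(1\le j\le K).
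\]

\begin{lemma}\label{key}
Let $m\ge2$ be even, let $2\le R\le T^{1/(3m)}$ and let $K\in\mathbb{N}$. If $A$ is covered by a finite set $W$ of words of length $K$, then
\[
\left|\frac1T\sum_{n\le T}A(n)\nu_K(n)\right|\ll_{m,\eps}|W|^{1/m}K^{-1/2+\eps}.
\]
\end{lemma}

\subsubsection*{Relation to Previous Papers}
Sarnak and Ubis \cite{SU} proved non-concentration of primes for $\Gamma=PSL_2(\mathbb{Z})$. For that lattice their constant $10$ is better than ours. Streck \cite{Streck} extended non-concentration to all lattices. His proof and ours start from the same estimate on arithmetic progressions. For compact $X$, where $r\asymp T$, it is due to Venkatesh \cite[Lemma 3.1 and the proof of Theorem 3.1]{Venkatesh}. Zheng \cite[Theorem 1.2]{Zheng} obtained it for non-compact $X$, using the work of Str\"ombergsson \cite{Strombergsson}.

\begin{theorem}[Venkatesh, Zheng]\label{progressions}
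There is a $\beta\in(0,\frac16)$, depending only on $\Gamma$, such that for $F\in C^\infty(X)$, integers $1\le s<T$ and $\xi\in X$ with $r\ge1$,
\[
\left|\frac sT\sum_{1\le j\le T/s}F(\xi h(sj))-\int F\,d\mu_X\right|
\ll s^{1/2}r^{-\beta/2}\log^{3/2}(r+2)\,\|F\|_{\infty,4}.
\]
Here $\|F\|_{\infty,4}$ is the largest supremum norm of a Lie derivative of $F$ of order at most $4$.
\end{theorem}

Zheng's normalization is $\int F\,d\mu_X=0$, $0\le sj<T$ and $s>2$. Subtracting the mean and moving the endpoints costs $O(s\|F\|_{\infty,4}/T)$, which is admissible because $r\le T$. For $s=1,2$, split the sum into progressions of step $4$. Their initial points $\xi h(i)$, $0\le i\le3$, have comparable values of $r$, since $h(i)a(T)=a(T)h(i/T)$. The version quoted in \cite[Theorem 1.4]{Streck} has a smaller norm and no logarithm, so the exponent $\beta$ of that paper is admissible here.

Theorem \ref{progressions} gives nothing for $s>r^\beta$, whereas $\nu$ involves moduli up to $R^2$, and $r$ may grow arbitrarily slowly. This gap is the difficulty in Theorem \ref{main}. Following Sarnak and Ubis, Streck deals with small $r$ by approximating pieces of the orbit by closed horocycles, whose periods he bounds from both sides. He then approximates the inverse periods by rationals, applies a Siegel--Walfisz theorem for $\nu$, and treats small and large denominators separately. The later papers \cite{Streck2} and \cite{FKR}, on other sparse sets of times, also pass through closed horocycles. We replace all these steps by Lemma \ref{key} and a volume count. We do not recover Streck's approximation lemma, which has other uses.

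The ingredients of Lemma \ref{key} have precedents. Ramanujan expansions of Selberg's weights, with coefficients $O(k^{-1+\eps})$, appear in Ramar\'e--Ruzsa \cite{RR} and Green--Tao \cite{GT2}. Montgomery and Vaughan \cite{MV} bound moments in short intervals using the fact that a term vanishes unless each prime occurring in it occurs twice. A high moment followed by a union bound over words is the argument by which Chowla's conjecture implies Sarnak's; see \cite{Tao}, and see \cite{HWY,McNamara} for related uses of low complexity. The polynomial orbit complexity of unipotent flows is well known; see \cite{KVW}. Our contribution is to combine these ideas for the weight $\nu$.

\subsubsection*{Strategy}
We cut the expansion of $\nu$ at $Q\asymp r^{\beta/4}$. The moduli $k\le Q$ are within reach of Theorem \ref{progressions}. Nearby horocycles separate only quadratically, so for $K>Q$ the sequence $f(\xi h(n))$ is covered by $O(K^{11})$ words of length $K$, once $f$ has been cut off far out in the cusps. Lemma \ref{key} with $m=40$ then bounds the contribution of $\nu_K$ by $O(K^{-1/5})$, whatever the point $\xi$. We sum over dyadic $K$ and remove the cutoff using $\nu\ge0$.

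\subsubsection*{Structure of this paper}
Section \ref{sec:nu} bounds the coefficients $w(k)$ and derives Corollary \ref{primes} from Theorem \ref{main}. Section \ref{sec:geometry} lists the standard facts about $X$ that we need. Section \ref{sec:words} proves Lemma \ref{key} and counts the words of a horocycle orbit. Section \ref{sec:proof} proves Theorem \ref{main}.

\subsubsection*{Notation}
We write $\E u=\frac1T\sum_{1\le n\le T}u(n)$, and $\M u$ for the mean of a periodic sequence $u$ over one period. If $u$ has period $q$, then
\begin{equation}\label{periodic}
\E u=\M u+O(q\|u\|_\infty/T).
\end{equation}
The symbols $\mu$, $\phi$, $\tau$ denote the M\"obius, Euler and divisor functions, and $[d,e]$ is the least common multiple. We use $k/\phi(k)\le\tau(k)\ll k^\eps$ freely. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps$, on $m$, and on $\Gamma$ with its fixed choices of $p_0$ and $\beta$.

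\section{Properties of $\nu$}\label{sec:nu}

The only result we quote from sieve theory is the classical mean square of $\Lambda_z$, in the form proved by Graham \cite{Graham}:
\begin{equation}\label{graham}
\sum_{n\le N}\Lambda_z(n)^2=N\log z+O(N)\qquad(1\le z\le N).
\end{equation}
Note that $\Lambda_z$ is periodic, and is zero for $z\le1$. Thus, for $2\le R\le T$, we have $\M\Lambda_z^2\ll\log R$ for all $0<z\le R$, and
\begin{equation}\label{mass}
\E\nu=1+O(1/\log R),\qquad \M\nu=1+O(1/\log R).
\end{equation}

For squarefree $k$, the Ramanujan sum is
\begin{equation}\label{ramanujan}
c_k(n)=\prod_{p\mid k}\bigl(p1_{p\mid n}-1\bigr)=\sum_{s\mid k}\mu(k/s)\,s1_{s\mid n}.
\end{equation}
For a prime $p$ we have $\M c_p=0$, $\M c_p^2=p-1$ and $\M|c_p|\le2$. By the Chinese remainder theorem, residues modulo distinct primes are independent under $\M$. Hence, for squarefree moduli,
\[
\M(c_kc_l)=\phi(k)1_{k=l},\qquad \M|c_k|\le\tau(k).
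\]
For the same reason, given any shifts $j_1,\dots,j_m$,
\begin{equation}\label{vanish}
\M\prod_{i=1}^m c_{k_i}(\,\cdot+j_i)=0
\quad\text{if some prime divides exactly one }k_i.
\end{equation}

Expanding the square writes $\nu$ as a real linear combination of the functions $1_{s\mid n}$, with $s=[d,e]<R^2$ squarefree. By \eqref{ramanujan} and M\"obius inversion, $s1_{s\mid n}=\sum_{k\mid s}c_k(n)$. Therefore
\[
\nu=\sum_k w(k)c_k,\qquad w(k)=\frac{\M(\nu c_k)}{\phi(k)},
\]
where $k$ runs over the squarefree integers below $R^2$. In particular $w(1)=\M\nu$. We set $w(k)=0$ for all other $k$.

\begin{lemma}\label{coefficients}
Uniformly in $R\ge2$, we have $w(k)\ll k^{-1+\eps}$.
\end{lemma}

\begin{proof}
Let $k$ be squarefree. Write $n=\ell v$, where $(v,k)=1$ and every prime factor of $\ell$ divides $k$. Then $c_k(n)=c_k(\ell)$ and
\[
\Lambda_R(n)=\sum_{e\mid(\ell,k)}\mu(e)\Lambda_{R/e}(v).
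\]
Applying Cauchy--Schwarz and then dropping the condition $(v,k)=1$, we get
\[
\frac1N\sum_{n\le N}\Lambda_R(n)^2|c_k(n)|
\le\tau(k)\sum_{e\mid k}\sum_\ell\frac{|c_k(\ell)|}{\ell}\cdot
\frac\ell N\sum_{v\le N/\ell}\Lambda_{R/e}(v)^2 .
\]
Here
\[
\sum_\ell\frac{|c_k(\ell)|}{\ell}
=\prod_{p\mid k}\Bigl(1+(p-1)\sum_{i\ge1}p^{-i}\Bigr)=\tau(k).
\]
The average over $v$ is at most $\|\Lambda_{R/e}\|_\infty^2$, and it tends to $\M\Lambda_{R/e}^2\ll\log R$ as $N\to\infty$. Dominated convergence gives $\M(\nu|c_k|)\ll\tau(k)^3$, so $w(k)\ll\tau(k)^3/\phi(k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{primes}, assuming Theorem \ref{main}]
We may assume that $R=T^{1/120}$ is at least $2$. Since $\nu\ge0$ and $\nu(p)=\log R$ for primes $p\ge R$,
\[
\sum_{p\le T}f(\xi h(p))\le R+\frac{120}{\log T}\sum_{n\le T}f(\xi h(n))\nu(n).
\]
Apply Theorem \ref{main} and divide by $\pi(T)=(1+O(1/\log T))\,T/\log T$.
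\end{proof}

\section{Basics of the Geometry of $X$}\label{sec:geometry}

We refer to \cite[Chapters 9 and 11]{EW} for background. Let $B_D\subset G$ be the closed ball of radius $D$ around the identity, so that $p_0B_D=\{\dist\le D\}$, and let $\mu_G$ be a Haar measure. The projection $G\to\mathbb{H}$ changes distances by $O(1)$, and a hyperbolic disc of radius $D$ has area $O(e^D)$. Outside a compact set, $\Gamma\backslash\mathbb{H}$ consists of finitely many cusps. In each of them, a point of height $y$ is at distance $\log y+O(1)$ from the base point, and the region above height $y$ has area $1/y$. Consequently, for $D\ge0$,
\begin{equation}\label{volumes}
\mu_G(B_D)\ll e^D,\qquad \mu_X\{\dist>D\}\ll e^{-D}.
\end{equation}

In a left-invariant frame, right multiplication by $h(t)$ has differential $\mathrm{Ad}(h(-t))$, whose entries are polynomials in $t$ of degree at most $2$. Hence
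\begin{equation}\label{shear}
d_G(gh(t),g'h(t))\ll(1+t^2)\,d_G(g,g')\qquad(g,g'\in G).
\end{equation}

Finally, the geodesic flow has unit speed, so $\log r(\xi,e^t)=t-\dist(g_t(\xi))$ is non-decreasing in $t$. If it is bounded above, then $g_t(\xi)$ diverges in $X$, and this forces the horocycle through $\xi$ to be periodic \cite[Lemma 11.29]{EW}. Thus $r\to\infty$ for non-periodic $\xi$, as asserted in Theorem \ref{main}.

\section{Approximation by few words}\label{sec:words}

We first show that a fixed word rarely correlates with a block of $\nu_K$, and then sum over the words.

\begin{proof}[Proof of Lemma \ref{key}]
We may assume $K<2R^2$, since otherwise $\nu_K=0$. Then $K^{3m/2}\ll T$. Let $K/2<k\le K$ be squarefree. Any $K$ consecutive integers lie within two periods of $c_k$, so Lemma \ref{coefficients} gives
\begin{equation}\label{local}
\sum_{j=1}^K|w(k)c_k(n+j)|\le2k\tau(k)|w(k)|\ll K^\eps\qquad(n\ge0).
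\end{equation}
For a word $b$, put
\[
Z_b(n)=\frac1K\sum_{j=1}^Kb_j\nu_K(n+j).
\]
We claim that, uniformly in $b$,
\begin{equation}\label{moment}
\E Z_b^m\ll K^{-m/2+\eps}.
\end{equation}

Write $Z_b=\sum_kz_k$, where $z_k(n)=\frac1K\sum_jb_jw(k)c_k(n+j)$. Each $z_k$ has period $k$ and is $O(K^{-1+\eps})$ by \eqref{local}. So $Z_b^m$ is a sum of at most $K^m$ products $z_{k_1}\cdots z_{k_m}$, each of size $O(K^{-m+\eps})$ and of period at most $K^m$. Applying \eqref{periodic} to each product gives
\[
\E Z_b^m=\M Z_b^m+O(K^{m+\eps}/T)=\M Z_b^m+O(K^{-m/2+\eps}).
\]
By \eqref{vanish}, a product has mean zero unless $k_1\cdots k_m$ is squarefull. A squarefull number has the form $u^2v^3$, so there are $O(K^{m/2})$ of them up to $K^m$. Each has $O(K^\eps)$ factorizations into $m$ factors. Hence $\M Z_b^m\ll K^{m/2}K^{-m+\eps}$, which proves \eqref{moment}.

Now let $1\le j\le K$. By \eqref{local}, replacing $n$ by $n+j$ in the summand of $\sum_{n\le T}A(n)\nu_K(n)$ changes the sum by $O(K^{1+\eps})$. Averaging over $j$ and using $K^2\ll T$, we obtain
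\[
\E(A\nu_K)=\frac1T\sum_{n\le T}\frac1K\sum_{j=1}^KA(n+j)\nu_K(n+j)+O(K^{-1+\eps}).
\]
Since $W$ covers $A$, \eqref{local} also shows that the inner average equals $Z_b(n)+O(K^{-1+\eps})$ for some $b\in W$ depending on $n$. Finally, H\"older's inequality and \eqref{moment} give
\[
\E\max_{b\in W}|Z_b|\le\Bigl(\sum_{b\in W}\E Z_b^m\Bigr)^{1/m}
\ll|W|^{1/m}K^{-1/2+\eps}.\qedhere
\]
\end{proof}

\begin{lemma}\label{words}
Let $K\in\mathbb{N}$, and let $F\colon X\to[-1,1]$ be $2$-Lipschitz and zero where $\dist>1+\log K$. For every $\xi\in X$, the sequence $F(\xi h(n))$ is covered by $O(K^{11})$ words of length $K$.
\end{lemma}

\begin{proof}
Put $\delta=cK^{-3}$ with a small constant $c>0$, and let $Y$ be a maximal $\delta$-separated subset of $B_{1+\log K}$. The open balls of radius $\delta/2$ around its points are disjoint, have measure $\gg\delta^3$, and lie in $B_{2+\log K}$. By \eqref{volumes}, $|Y|\ll K\delta^{-3}\ll K^{10}$. Let $W$ consist of the zero word and the words
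\[
\bigl(F(p_0yh(j-i))\bigr)_{1\le j\le K}\qquad(y\in Y,\ 1\le i\le K).
\]
Suppose that the block $(F(\xi h(n+j)))_{1\le j\le K}$ is not zero. Then $\xi h(n+i)=p_0g$ for some $1\le i\le K$ and $g\in B_{1+\log K}$. Choose $y\in Y$ with $d_G(g,y)\le\delta$. By \eqref{shear}, for $1\le j\le K$,
\[
d_X\bigl(\xi h(n+j),\,p_0yh(j-i)\bigr)\le d_G\bigl(gh(j-i),\,yh(j-i)\bigr)\ll K^2\delta=c/K .
\]
So $W$ covers the sequence if $c$ is small enough.
\end{proof}

\section{Equidistribution along $\nu$}\label{sec:proof}

Let $2\le R\le T^{1/120}$. The left side in Theorem \ref{main} is $O(1)$ by \eqref{mass}, so we may assume $r\ge1$. Let $Q$ be the power of two with $r^{\beta/4}\le Q<2r^{\beta/4}$, and note that $Q<T$. Write
\[
\sigma(F)=\frac1T\sum_{n\le T}F(\xi h(n))\nu(n),\qquad
\eta=Q^{-1/5}+\frac1{\log R}.
\]
Our goal is to show that $\sigma(f)=\int f\,d\mu_X+O(\eta)$.

\begin{prop}\label{compact}
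If $F\colon X\to[-1,1]$ is $2$-Lipschitz and zero where $\dist>1+\log Q$, then $\sigma(F)=\int F\,d\mu_X+O(\eta)$.
\end{prop}

\begin{proof}
With $A(n)=F(\xi h(n))$, we have
\begin{equation}\label{split}
\sigma(F)=\sum_{k\le Q}w(k)\,\E(Ac_k)+\sum_{K=2Q,4Q,\dots}\E(A\nu_K).
\end{equation}
Lemma \ref{words} and Lemma \ref{key} with $m=40$ give
\[
\E(A\nu_K)\ll K^{11/40-1/2+\eps}\ll K^{-1/5},
\]
so the second sum is $O(Q^{-1/5})$.

For the first sum, convolve $F$ on the right with a standard smooth approximate identity of radius $Q^{-1/4}$. The resulting function $\tilde F$ satisfies $\|\tilde F-F\|_\infty\ll Q^{-1/4}$ and $\|\tilde F\|_{\infty,4}\ll Q$. For $s\le Q$, the error in Theorem \ref{progressions} applied to $\tilde F$ is $\ll Q^{1/2}\cdot Q^{-2+\eps}\cdot Q\ll Q^{-1/4}$. Hence
\[
\frac sT\sum_{j\le T/s}A(sj)=\int F\,d\mu_X+O(Q^{-1/4})\qquad(s\le Q).
\]
By \eqref{ramanujan}, for squarefree $k\le Q$,
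\[
\E(Ac_k)=1_{k=1}\int F\,d\mu_X+O(\tau(k)Q^{-1/4}).
\]
Lemma \ref{coefficients} now shows that the first sum in \eqref{split} is $w(1)\int F\,d\mu_X+O(Q^{-1/4+\eps})$. This suffices, because $w(1)=1+O(1/\log R)$ by \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
\chi=\min\bigl(1,\max(0,\,1+\log Q-\dist)\bigr).
\]
Proposition \ref{compact} applies to both $\chi$ and $f\chi$, and $\int(1-\chi)\,d\mu_X\ll1/Q$ by \eqref{volumes}. Thus
\[
\sigma(\chi)=1+O(\eta),\qquad \sigma(f\chi)=\int f\,d\mu_X+O(\eta).
\]
Since $\nu\ge0$, and $\sigma(1)=1+O(\eta)$ by \eqref{mass},
\[
|\sigma(f)-\sigma(f\chi)|\le\sigma(1)-\sigma(\chi)\ll\eta .
\]
Therefore $\sigma(f)=\int f\,d\mu_X+O(\eta)$. As $Q^{-1/5}\le r^{-\beta/20}\ll(1+r)^{-\beta/20}$, this is the required bound. The last assertion of the theorem was proved in Section \ref{sec:geometry}.
\end{proof}

\end{document}
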